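# Optimal bounds for the shortest symmetric orbit on convex energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a convex hypersurface invariant under an anti-symplectic involution, the least action of a symmetric periodic orbit is between one and two times the least action of any periodic orbit. This is a theorem of Kim, Kim and Kwon. We show that their upper bound is optimal: for linear involutions in any dimension $2n\ge4$, the possible ratios are exactly the numbers in $[1,2)$. For Newtonian systems with a convex potential, the possible ratios over all dimensions are exactly the numbers in $[1,\sqrt2)$. For Lagrangian products in $\mathbb R^{2n}$ the optimal bound is $2n/(n+1)$.

## 1. Introduction

In 1948 Seifert [Se] found periodic orbits in a potential well by looking for motions that run back and forth between two rest points. These brake orbits are the basic examples of symmetric periodic orbits. Symmetric orbits are easier to find than general ones, since they solve a boundary value problem on the fixed locus of an involution. One would therefore like to know how much longer the shortest symmetric orbit can be than the shortest orbit.

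For the antipodal map, which is symplectic, nothing is lost. Akopyan and Karasev [AK] proved that the shortest orbits on a smooth, strictly convex, centrally symmetric hypersurface are centrally symmetric.

For anti-symplectic involutions, Kim, Kim and Kwon [KKK] used Floer theory to show that at most a factor of two is lost on a convex hypersurface. It was asserted in [N] that nothing is lost when the involution is linear. This is not so: strictly convex examples with a factor greater than one are given in [S]. To our knowledge, the optimal factor has remained undetermined.

In this paper we determine it for general convex hypersurfaces, for Newtonian systems and for billiards.

We first fix the terminology. Write points of $\mathbb R^{2n}$ as $z=(q,p)$, and define the **action** of a path by $\mathcal A(z)=\int p\cdot dq$. Let $\rho$ be a linear anti-symplectic involution, and let $\Sigma$ be the smooth boundary of a $\rho$-invariant convex body. A periodic orbit on $\Sigma$ is **symmetric** if its image is $\rho$-invariant. Following [KKK], the **symmetric ratio** is
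$$
\mathfrak R(\Sigma)=\frac{\text{least action of a symmetric periodic orbit}}{\text{least action of a periodic orbit}} .
$$

**Theorem 1.1.** *Let $n\ge2$. The set of symmetric ratios of smooth convex hypersurfaces in $\mathbb R^{2n}$ invariant under a linear anti-symplectic involution is exactly $[1,2)$. Every value is attained by a real-analytic, positively curved, centrally symmetric hypersurface.*

In particular, the constant $2$ in [KKK] cannot be lowered in any dimension $2n\geq 4$. The examples converge, for $n=2$, to a polydisk. The Legendrian $\{(z,\bar z)\}$ in the boundary of a polydisk was used by Cant [Ca, Example 1.4] as a borderline case of the strong chord conjecture.

The situation is different in Seifert's original setting. By a **convex Newtonian level** we mean
$$
\Sigma=\{\tfrac12|p|^2+V(q)=E\},
$$
where $V:\mathbb R^n\to\mathbb R$ is smooth and convex, $\{V\le E\}$ is compact, and $E>\min V$. The involution is $\rho_0(q,p)=(q,-p)$, so the symmetric orbits are the brake orbits.

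**Theorem 1.2.**

1. *Every convex Newtonian level satisfies $\mathfrak R(\Sigma)<\sqrt2$.*
2. *For $n\geq 2$, every value in $\big[1,\sqrt{2n/(n+1)}\big)$ is attained with $n$ degrees of freedom by a real-analytic potential with positive definite Hessian.*

*Hence the set of symmetric ratios of convex Newtonian levels is exactly $[1,\sqrt2)$.*

The constant $\sqrt2$ is thus optimal among bounds that do not depend on the dimension. We do not determine the optimal Newtonian constant for a fixed $n\ge2$.

The symmetric ratio extends continuously to convex bodies that are not smooth; see Section 2.2. This covers Lagrangian products $X\times Y\subset\mathbb R^n_q\times\mathbb R^n_p$, whose characteristics are Minkowski billiard trajectories [AO]. Such a product is $\rho_0$-invariant when $Y=-Y$.

**Theorem 1.3.** *If $X,Y\subset\mathbb R^n$ are convex bodies and $Y=-Y$, then*
$$\mathfrak R(X\times Y)\le \frac{2n}{n+1}.$$
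*Equality holds when $X$ is a simplex and $Y$ is the polar of $X-X$.*

The upper bounds are proved by cutting open a closed orbit and using it as a test path in Clarke's dual principle [Cl]. For Theorem 1.3 we also use Helly's theorem, in the way it was used for closed billiard trajectories in [BB] and [ABKP].

Section 2 contains the dual principle and its form for Newtonian systems. The three theorems are proved in Section 3. The appendix proves the dual principle, including the equality case that we need.

## 2. Preliminaries

The eigenspaces of a linear anti-symplectic involution are transverse Lagrangian subspaces. After a linear symplectic change of coordinates, the involution is therefore $\rho_0$. An invariant convex body $K$ has an interior point on $\mathrm{Fix}(\rho_0)=\{p=0\}$, and we translate this point to the origin.

Let $H$ be the square of the gauge function of $K$, and let $h$ be the support function of $K$. Put $J(q,p)=(-p,q)$. If $\Sigma=\partial K$ is smooth, Hamilton's equations on $\Sigma=H^{-1}(1)$ read
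$$
J\dot z=(-\dot p,\dot q)=\nabla H(z).
$$
For a path that is closed, or that has both endpoints on $\{p=0\}$, integration by parts gives
$$
2\mathcal A(z)=\int\langle J\dot z,z\rangle\,dt .
$$
On $\Sigma$ we have
$$
\langle\nabla H(z),z\rangle=h(\nabla H(z))=2. \tag{2.1}
$$
So the action of a solution of either kind equals its duration.

### 2.1. Symmetric orbits and chords

A **chord** is a solution on $\Sigma$ of positive duration with both endpoints on $\{p=0\}$.

**Lemma 2.1.** *The least action of a symmetric periodic orbit is twice the least action of a chord.*

*Proof.* If $x(t)$ is a solution, then so is $\rho_0x(-t)$. A chord and its reflection therefore form a symmetric periodic orbit with twice the action.

Conversely, let $x$ be symmetric with period $T$. Then $\rho_0x(0)=x(s)$ for some $s$, so $\rho_0x(t)=x(s-t)$ for all $t$. The points $x(s/2)$ and $x(s/2+T/2)$ are fixed by $\rho_0$, and they bound a chord of action $T/2$. ∎

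### 2.2. The dual principle

For a Lipschitz path $z:[0,T]\to\mathbb R^{2n}$ define
$$
L(z)=\int_0^Th(-\dot p,\dot q)\,dt .
$$
Both $L$ and $\mathcal A$ are independent of the parametrization. Set
$$
c(K)=\inf_{z(0)=z(T)}\frac{L(z)^2}{4\mathcal A(z)},\qquad
\tau(K)=\inf_{p(0)=p(T)=0}\frac{L(z)^2}{4\mathcal A(z)},
$$
where only paths with $\mathcal A(z)>0$ are admitted.

**Proposition 2.2.** *Suppose that $\partial K$ is smooth. Then $c(K)$ is the least action of a periodic orbit, and $\tau(K)$ is the least action of a chord. If a path $z$ attains $\tau(K)$, then for some $\kappa>0$ and $q_0\in\mathbb R^n$ the path $\kappa z+(q_0,0)$ is a reparametrized chord of action $\tau(K)$.*

The statement for periodic orbits is Clarke's principle [Cl]. A version for brake orbits appears in [JL]. We give a proof in the appendix.

By Lemma 2.1,
$$
\mathfrak R=\frac{2\tau(K)}{c(K)} .
$$
We take this as the definition when $K$ is not smooth. Both $c$ and $\tau$ are monotone under inclusion and homogeneous of degree two. Hence they are continuous in the Hausdorff metric, and so is $\mathfrak R$.

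### 2.3. Newtonian systems

Let $K=\{\frac12|p|^2+V(q)\le E\}$ bound a convex Newtonian level, with $V(0)<E$. Let $V^*(a)=\sup_q(a\cdot q-V(q))$. For a Lipschitz path $P:[0,T]\to\mathbb R^n$ put
$$
U(P)=\int_0^T\big(V^*(-\dot P)+E\big)\,dt,\qquad I(P)=\int_0^T|P|^2\,dt .
$$
Since $V^*\ge-V(0)>-E$, we have $U(P)>0$. If $U(P)<\infty$ and $I(P)>0$, define
$$
\Phi(P)=\frac{(2U(P)/3)^{3/2}}{I(P)^{1/2}} .
$$

**Lemma 2.3.**

1. *If $P(0)=P(T)=0$, then $\tau(K)\le\Phi(P)$.*
2. *If $P(0)=P(T)$ and $\int_0^TP\,dt=0$, then $c(K)\le\Phi(P)$.*
3. *Let $(q,p)$ be a periodic orbit or a chord, parametrized by Newton's equations $\dot q=p$, $\dot p=-\nabla V(q)$. If $A$ is its action, then $I(p)=A$, $U(p)=\frac32A$ and $\Phi(p)=A$.*

*Proof.* For $(q,p)\in K$, Young's inequality gives
$$
a\cdot q+b\cdot p\le V^*(a)+V(q)+\tfrac12|b|^2+\tfrac12|p|^2 .
$$
Hence $h(a,b)\le V^*(a)+E+\frac12|b|^2$. Consider the test path
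$$
z=(Q,P),\qquad Q(t)=\lambda\int_0^tP\,ds,\qquad \lambda=\Big(\frac{2U}{3I}\Big)^{1/2}. \tag{2.2}
$$
It satisfies $\mathcal A(z)=\lambda I$ and $L(z)\le U+\frac12\lambda^2I=\frac43U$. Thus $L(z)^2/4\mathcal A(z)\le\Phi(P)$. This path is admissible for $\tau$ in case (1) and for $c$ in case (2).

For (3), we have $A=\int p\cdot\dot q\,dt=I(p)$. Since $-\dot p=\nabla V(q)$,
$$
V^*(-\dot p)+E=-\dot p\cdot q-V(q)+E=-\dot p\cdot q+\tfrac12|p|^2 .
$$
Integration by parts gives $U(p)=\frac32I(p)$. ∎

## 3. Proofs

### 3.1. General convex hypersurfaces

**Proposition 3.1.** *If $\partial K$ is smooth, then $\tau(K)<c(K)$.*

*Proof.* Let $x=(q,p)$ be a periodic orbit of action $c=c(K)$. For any $t_0$, put
$$
z(t)=x(t_0+t)-(0,p(t_0)),\qquad 0\le t\le c .
$$
This path has both endpoints on $\{p=0\}$. Since it is a translate of a closed orbit, $\mathcal A(z)=c$. By (2.1), $L(z)=2c$. Hence $\tau(K)\le c$.

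Suppose that equality holds. By Proposition 2.2, a rescaled translate of $z$ is a chord. The function $H$ is even in $p$, so $\partial_pH(q,0)=0$. Every chord therefore starts with $\dot q=0$, and it follows that $\dot q(t_0)=0$. Since $t_0$ is arbitrary, $q$ is constant. This contradicts $\mathcal A(x)>0$. ∎

*Proof of Theorem 1.1.* The bound $\mathfrak R\ge1$ is immediate from the definition, and Proposition 3.1 gives $\mathfrak R<2$.

For the examples, write $z_j=q_j+ip_j$ and use the involution
$$
\rho(z_1,z_2,z_3,\dots,z_n)=(\bar z_2,\bar z_1,\bar z_3,\dots,\bar z_n).
$$
Put $w_1=w_2=1$ and $w_j=\frac12$ for $j\ge3$, and let $y_j=\pi w_j|z_j|^2$. For an integer $k\ge2$ and $s\in[0,1)$ define
$$
H=(1-s)\sum_jy_j+s\,\|y\|_k,\qquad \|y\|_k=\Big(\sum_jy_j^k\Big)^{1/k}.
$$
The function $H$ is even, $\rho$-invariant, homogeneous of degree two, and real-analytic away from the origin. The first term is a positive definite quadratic form. The second is convex, because $\|\cdot\|_k$ is convex and nondecreasing on the positive orthant and each $y_j$ is convex. So $\Sigma=H^{-1}(1)$ is positively curved.

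The flow preserves each $y_j$. It rotates $z_j$ at the constant rate of
$$
\nu_j=w_j\Big(1-s+s\big(y_j/\|y\|_k\big)^{k-1}\Big)\le w_j
$$
turns per unit time. The action of a periodic orbit equals its period, which is at least $1/\nu_j$ whenever $z_j\ne0$. Hence every periodic orbit has action at least $1$. The orbit in the $z_1$-axis has action exactly $1$.

On a symmetric orbit $y_1=y_2$, because $\rho$ exchanges these two conserved quantities. Then $y_1/\|y\|_k\le2^{-1/k}$, so
$$
\nu_1=\nu_2\le\nu:=1-s+s\,2^{-1+1/k}.
$$
For $j\ge3$ we have $\nu_j\le\frac12<\nu$. Thus every symmetric orbit has action at least $1/\nu$. The circle $\Sigma\cap\{z_1=z_2,\ z_3=\dots=z_n=0\}$ is a symmetric orbit with exactly this action. Therefore
$$
\mathfrak R(\Sigma)=\frac1{1-s+s\,2^{-1+1/k}} .
$$
As $s$ runs through $[0,1)$, this takes every value in $[1,2^{1-1/k})$. Letting $k\to\infty$ completes the proof. ∎

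**Remark 3.2.** If $\Sigma$ lies between the spheres of radii $r\le R$ about the origin, monotonicity gives $\mathfrak R\le R^2/r^2$. For $n=2$ the examples above satisfy $\nu\,\pi|z|^2\le H\le\pi|z|^2$, so they attain this bound. Thus the bound $\mathfrak R\le\min(2,R^2/r^2)$ is optimal in $\mathbb R^4$ for every value of $R/r$.

### 3.2. The upper bound for Newtonian systems

*Proof of Theorem 1.2(1).* Let $(q,p)$ be a periodic orbit of least action $c$. Parametrize it by Newton's equations, and let $T$ be its period. Put $f=\nabla V(q)=-\dot p$. Both $p$ and $f$ have mean zero.

For any $t_0$, the path $P(t)=p(t_0+t)-p(t_0)$ on $[0,T]$ starts and ends at $0$. By Lemma 2.3(3),
$$
U(P)=U(p)=\tfrac32c,\qquad I(P)=c+T|p(t_0)|^2 .
$$
Lemma 2.3(1) gives
$$
\tau(K)\le c\,\Big(1+\frac{T|p(t_0)|^2}{c}\Big)^{-1/2}. \tag{3.1}
$$
The mean of $|p|^2$ is $c/T$. Choosing $t_0$ where $|p|$ is maximal, we obtain $\tau(K)\le c/\sqrt2$. This is the inequality $\mathfrak R\le\sqrt2$.

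It remains to exclude equality, so assume that $\tau(K)=c/\sqrt2$. Then (3.1) forces $|p|^2\equiv c/T$. For every $t_0$, the test path (2.2) now attains $\tau(K)$. It has $\lambda=1/\sqrt2$ and action $\sqrt2\,c$.

Fix $t_0$ with $f(t_0)\ne0$, and shift time so that $t_0=0$. By Proposition 2.2, a path
$$
(\tilde q,\tilde p)=(\kappa Q+q_0,\ \kappa P)
$$
is a reparametrized chord of action $c/\sqrt2$. Comparing actions gives $\kappa=1/\sqrt2=\lambda$.

Let $\sigma(t)$ be the Newtonian time along this chord. It is a nondecreasing Lipschitz function of $t$, and almost everywhere
$$
\kappa\lambda P=\dot\sigma\,\kappa P,\qquad \kappa f=\dot\sigma\,\nabla V(\tilde q).
$$
Since $\dot P(0)=\dot P(T)=-f(0)\neq0$, we have $P(t)\ne0$ for $t\in(0,T)$ close to either endpoint. For such $t$ the first equation gives $\dot\sigma=\lambda$, and the second gives $\nabla V(\tilde q)=f$. By continuity,
$$
\nabla V(\tilde q(0))=\nabla V(\tilde q(T))=f(0)=\nabla V(q(0)).
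$$

The set $\{\nabla V=f(0)\}$ is convex, since it is the set of minima of the convex function $V(q)-f(0)\cdot q$. So $\nabla V$ is constant on the segments from $q(0)$ to $\tilde q(0)$ and to $\tilde q(T)$. The Hessian $V''(q(0))$ therefore annihilates the vector
$$
\tilde q(T)-\tilde q(0)=\kappa\lambda\int_0^TP\,dt=-\frac T2\,p(0).
$$
Hence $\dot f(0)=V''(q(0))\,p(0)=0$.

We have shown that $\dot f=0$ wherever $f\ne0$. By continuity $f$ is constant, and so it vanishes because its mean is zero. Then $p$ is constant with mean zero, which contradicts $c>0$. ∎

### 3.3. Optimality for Newtonian systems

Put $N=n+1$. We identify $\mathbb R^n$ isometrically with
$$
W=\Big\{q\in\mathbb R^N:\sum_iq_i=0\Big\}.
$$
Let $\mathbf 1=(1,\dots,1)$ and $f_i=e_i-\frac1N\mathbf 1\in W$, so that $f_i\cdot q=q_i$ for $q\in W$.

For $\varepsilon>0$ with $\varepsilon\log N<1$, consider the energy $E=1$ and the potential
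$$
V_\varepsilon(q)=\varepsilon\log\sum_{i=1}^Ne^{q_i/\varepsilon}.
$$
It is real-analytic with positive definite Hessian on $W$. It also satisfies
$$
\max_iq_i\le V_\varepsilon(q)\le\max_iq_i+\varepsilon\log N. \tag{3.2}
$$
In particular its sublevel sets are compact and $V_\varepsilon(0)<1$. Let $K_\varepsilon$ be the corresponding convex body.

**Lemma 3.3.** $\displaystyle\tau(K_\varepsilon)\ge\Big(\frac{2N(1-\varepsilon\log N)}3\Big)^{3/2}\Big(\frac{N(N-1)}6\Big)^{-1/2}.$

*Proof.* Let $(q,p)$ be a chord, defined on the Newtonian time interval $[0,T]$. We can write
$$
\nabla V_\varepsilon(q(t))=\sum_i\theta_i(t)f_i,\qquad\theta_i\ge0,\qquad\sum_i\theta_i=1 .
$$
Since $V_\varepsilon^*\ge-V_\varepsilon(0)=-\varepsilon\log N$, we have
$$
U(p)\ge(1-\varepsilon\log N)\,T. \tag{3.3}
$$

To bound $I(p)$, rescale by $\hat p(t)=\frac NTp(\frac TNt)$ for $t\in[0,N]$. Then
$$
\hat p(t)=\frac tN\mathbf 1-x(t),\qquad x_i(t)=\int_0^t\theta_i\Big(\frac TNs\Big)ds .
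$$
The condition $\hat p(N)=0$ gives $x_i(N)=1$ for all $i$. Consequently $0\le x_i(t)\le1$ and $\sum_ix_i(t)=t$.

Write $t=m+r$ with $m$ an integer and $0\le r<1$. The convex function $\sum x_i^2$ attains its maximum on the polytope $\{x\in[0,1]^N:\sum x_i=t\}$ at a vertex. A vertex has $m$ coordinates equal to $1$, one equal to $r$, and the rest equal to $0$. Hence
$$
|\hat p(t)|^2=\sum_ix_i(t)^2-\frac{t^2}N\le m+r^2-\frac{t^2}N .
$$
Integrating over $[0,N]$ gives
$$
I(\hat p)\le\frac{N(N-1)}2+\frac N3-\frac{N^2}3=\frac{N(N-1)}6. \tag{3.4}
$$
Finally, $I(p)=(T/N)^3I(\hat p)$. By Lemma 2.3(3) the action of the chord is $\Phi(p)$, and (3.3) and (3.4) give the stated bound. ∎

**Lemma 3.4.** $\displaystyle c(K_\varepsilon)\le\Big(\frac{2N}3\Big)^{3/2}\Big(\frac{(N-1)^2}{12}\Big)^{-1/2}.$

*Proof.* Define $P_0:[0,N]\to W$ by $P_0(0)=0$ and $\dot P_0=-f_i$ on $(i-1,i)$. This path is closed, and it attains equality in (3.4).

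The $i$-th coordinate of its mean $\bar P_0$ is $(2i-N-1)/(2N)$. Hence $|\bar P_0|^2=(N^2-1)/(12N)$. For $P=P_0-\bar P_0$ we obtain
$$
I(P)=\frac{N(N-1)}6-\frac{N^2-1}{12}=\frac{(N-1)^2}{12}.
$$
By (3.2) we have $V_\varepsilon^*(f_i)\le0$, so $U(P)\le N$. Now apply Lemma 2.3(2). ∎

*Proof of Theorem 1.2(2).* The two lemmas give
$$
\mathfrak R(K_\varepsilon)\ge2(1-\varepsilon\log N)^{3/2}\sqrt{\frac{N-1}{2N}}
=(1-\varepsilon\log N)^{3/2}\sqrt{\frac{2n}{n+1}} .
$$
For $s\in[0,1]$, consider the potentials $(1-s)\frac12|q|^2+sV_\varepsilon$ at energy $1$. They are real-analytic with positive definite Hessian, and they define a continuous family of convex bodies. At $s=0$ the body is a ball, for which $\mathfrak R=1$. By continuity, every value between $1$ and $\mathfrak R(K_\varepsilon)$ is attained. Let $\varepsilon\to0$. ∎

### 3.4. Lagrangian products

We may assume that $0$ is an interior point of $X$. The support function of $X\times Y$ is $h(a,b)=h_X(a)+h_Y(b)$. For a path $z=(q,p)$ we therefore have $L(z)=S+\ell$, where
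$$
S=\int h_X(-\dot p)\,dt,\qquad \ell=\int h_Y(\dot q)\,dt .
$$
Suppose that $z$ is closed or has both endpoints on $\{p=0\}$. Then for every $v\in\mathbb R^n$ we have $\mathcal A(z)=\int(-\dot p)\cdot(q-v)\,dt$. This yields the implication
$$
q([0,T])\subset v+rX\quad\Longrightarrow\quad\mathcal A(z)\le rS. \tag{3.5}
$$

*Proof of Theorem 1.3.* Let $z$ be a closed path with $\mathcal A(z)>0$, and let $0<r<\mathcal A(z)/S$. By (3.5), the compact convex sets $q(t)-rX$ have no common point. By Helly's theorem, there are $m\le n+1$ points $q_1,\dots,q_m$ on the curve $q$ such that $\bigcap_i(q_i-rX)=\emptyset$.

List these points in the cyclic order of the curve, so that the longest edge of the resulting polygon goes from $q_m$ to $q_1$. Here lengths are measured by $h_Y$. The remaining edges have total length
$$
0<\ell'\le\frac n{n+1}\,\ell .
$$

The compact convex set $\prod_i(q_i-rX)$ is disjoint from the diagonal of $(\mathbb R^n)^m$. Strict separation gives vectors $a_1,\dots,a_m$ with
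$$
\sum_ia_i=0,\qquad\sum_ia_i\cdot q_i>rS',\qquad S':=\sum_ih_X(a_i)>0 .
$$

We build a test path $z'$ starting at $(q_1,0)$. At each $q_i$, keep $q$ fixed and change $p$ linearly by $-(\ell'/S')a_i$. Then, if $i<m$, keep $p$ fixed and move $q$ linearly to $q_{i+1}$. This path ends on $\{p=0\}$, and
$$
L(z')=2\ell',\qquad\mathcal A(z')=\frac{\ell'}{S'}\sum_ia_i\cdot q_i>r\ell' .
$$
Hence $\tau\le\ell'/r$. Letting $r\to\mathcal A(z)/S$, we find
$$
\tau\le\frac n{n+1}\,\frac{\ell S}{\mathcal A(z)}\le\frac n{n+1}\,\frac{L(z)^2}{4\mathcal A(z)} .
$$
Taking the infimum over $z$ proves $\mathfrak R\le2n/(n+1)$.

For the equality case, all simplices are affinely equivalent, so we may work in $W$ with
$$
X=\{x\in W:x_i\ge-1/N\text{ for all }i\}.
$$
The support function of $Y=(X-X)^\circ$ is the gauge of $X-X$, namely
$$
h_Y(b)=\sum_i\max(b_i,0)=\sum_i\max(-b_i,0).
$$

Let $z=(q,p)$ have both endpoints on $\{p=0\}$, and let $\mu_i$ be the minimum of the $i$-th coordinate of $q(t)$. Summing the decreases of all coordinates gives
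$$
-\sum_i\mu_i=\sum_i\big(q(0)_i-\mu_i\big)\le\ell .
$$
With $v=\mu-\frac1N(\sum_i\mu_i)\mathbf 1\in W$, it follows that $q([0,T])\subset v+\ell X$. By (3.5), $\mathcal A(z)\le\ell S\le L(z)^2/4$. Thus $\tau\ge1$.

On the other hand, consider the closed polygon through the facet centres $-f_i/n$ of $X$. Each of its $N$ edges has length $1/n$. At the $i$-th vertex, change $p$ by $(N/n)f_i$. Since $h_X(-f_i)=1/N$, the resulting closed path has $S=\ell=\mathcal A=N/n$. Hence $c\le N/n$, and so $\mathfrak R\ge2n/(n+1)$. ∎

## 4. Appendix

*Proof of Proposition 2.2.* We treat chords first. The function $H$ is $C^1$, and its Legendre transform is $H^*=h^2/4$.

Consider $W^{1,2}$ paths $z$ on $[0,1]$ with $q(0)=0$ and $p(0)=p(1)=0$. The map $z\mapsto u=J\dot z$ identifies this space with
$$
\mathcal U=\Big\{(a,b)\in L^2([0,1],\mathbb R^{2n}):\int_0^1a\,dt=0\Big\}.
$$
Put $F(u)=\int_0^1H^*(u)\,dt$, and let $m$ be the infimum of $F/\mathcal A$ over paths with $\mathcal A>0$. We have $m>0$, since $F$ is comparable to $\|u\|_{L^2}^2$ and $|\mathcal A|\le C\|u\|_{L^2}^2$.

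Any nonconstant Lipschitz path can be reparametrized on $[0,1]$ so that $h(J\dot z)$ is constant, and then $F=L^2/4$. Hence $m\le\tau(K)$. By (2.1), a chord of action $T$ has $L^2/4\mathcal A=T$, so $\tau(K)\le T$. It therefore suffices to show that $m$ is attained, and that every minimizer gives a chord of action $m$.

A minimizing sequence with $\mathcal A=1$ is bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and uniformly. Under this convergence $\mathcal A$ is continuous and $F$ is lower semicontinuous, so a minimizer exists.

Let $z$ be any minimizer with $\mathcal A(z)=1$, and let $u=J\dot z$. For $v=J\dot w\in\mathcal U$,
$$
F(u+\delta v)\ge m\,\mathcal A(z+\delta w)=F(u)+\delta m\int_0^1\langle v,z\rangle\,dt+O(\delta^2).
$$
By convexity, $mz$ is a subgradient at $u$ of the restriction of $F$ to $\mathcal U$.

The functional $F$ is convex and continuous on all of $L^2$, and $\mathcal U^\perp$ consists of the constants $(q_*,0)$. By the Hahn–Banach theorem, some $x=mz+(q_*,0)$ is a subgradient of $F$ at $u$ on $L^2$. This means that $x(t)\in\partial H^*(u(t))$ almost everywhere, or equivalently that $u=\nabla H(x)$. Thus
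$$
J\dot x=m\nabla H(x).
$$
In particular $H(x)$ is constant, and
$$
2H(x)=\int_0^1\langle u,x\rangle\,dt=2m\,\mathcal A(z)=2m .
$$
So $t\mapsto x(t/m)/\sqrt m$, for $t\in[0,m]$, is a chord on $\Sigma$ of action $m$.

This proves that $m=\tau(K)$ is the least action of a chord. A path attaining $\tau(K)$ becomes a minimizer of $F/\mathcal A$ after reparametrization and translation, so the last assertion follows as well.

For periodic orbits the same argument applies with $\mathcal U=\{u:\int_0^1u\,dt=0\}$, whose orthogonal complement consists of all constants. ∎

## References

[ABKP] A. Akopyan, A. Balitskiy, R. Karasev, A. Petrova, *Elementary approach to closed billiard trajectories in asymmetric normed spaces*, Proc. Amer. Math. Soc. 144 (2016).

[AK] A. Akopyan, R. Karasev, *Bounding symplectic capacities from below*, preprint.

[AO] S. Artstein-Avidan, Y. Ostrover, *Bounds for Minkowski billiard trajectories in convex bodies*, Int. Math. Res. Not. (2014).

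[BB] D. Bezdek, K. Bezdek, *Shortest billiard trajectories*, Geom. Dedicata 141 (2009).

[Ca] D. Cant, *The strong Arnol'd chord conjecture for the boundary of a uniformly convex domain in $\mathbb R^4$*, arXiv:2606.23663.

[Cl] F. Clarke, *A classical variational principle for periodic Hamiltonian trajectories*, Proc. Amer. Math. Soc. 76 (1979).

[JL] R. Jin, G. Lu, *Representation formula for symmetric symplectic capacity and applications*, arXiv:1903.00678.

[KKK] J. Kim, S. Kim, M. Kwon, *Remarks on the systoles of symmetric convex hypersurfaces and symplectic capacities*, arXiv:2005.12046.

[N] *A note on symmetrical symplectic capacities*, arXiv:2004.12933.

[S] *Symmetric ratios greater than one for strictly convex hypersurfaces and pinched two-spheres*, arXiv:2612.50378.

[Se] H. Seifert, *Periodische Bewegungen mechanischer Systeme*, Math. Z. 51 (1948).
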